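# A short proof of the Dyer–Lehrer classification of root subsystems of loop extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer and Lehrer classified the root subsystems of the loop extension of a real Kac–Moody root system by cosets of "admissible" subgroups of coweight lattices. We give a half-page proof of their theorem in its full generality. The idea is to write down the inverse bijection: a subsystem is sent to the set of all coweights whose graphs it contains. The main step is that these graphs cover the subsystem.

## 1. The theorem

We work in the setting of [DL], and use the numbering of its arXiv version.

**Roots.** Let $V,V^\vee$ be real vector spaces with a bilinear pairing $\langle\ ,\ \rangle$. Let $\Pi\subseteq V$ and $\Pi^\vee\subseteq V^\vee$ be positively independent sets, meaning that no nontrivial nonnegative combination vanishes. Let $\pi\mapsto\pi^\vee$ be a bijection between them such that $(\langle\pi,\rho^\vee\rangle)_{\pi,\rho\in\Pi}$ is a generalised Cartan matrix. We do not assume finite rank, linear independence or symmetrisability.

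The reflections $s_\pi(v)=v-\langle v,\pi^\vee\rangle\pi$ generate the Weyl group $W$, and $\Phi=W\Pi$ is the set of roots. As usual, each root $\alpha$ has a coroot $\alpha^\vee$ and a reflection $s_\alpha(v)=v-\langle v,\alpha^\vee\rangle\alpha$. The integers $\langle\beta,\alpha^\vee\rangle$ are $W$-invariant, and $s_{w\alpha}=ws_\alpha w^{-1}$. For $\Delta\subseteq\Phi$, let $W_\Delta$ be the group generated by the $s_\alpha$ with $\alpha\in\Delta$.

The *loop extension* of $\Phi$ is $\widehat\Phi=\Phi+\mathbb Z\delta\subseteq V\oplus\mathbb R\delta$, with reflections
$$s_{\alpha+a\delta}(\beta+b\delta)=s_\alpha\beta+\bigl(b-\langle\beta,\alpha^\vee\rangle a\bigr)\delta. \tag{1}$$
A *subsystem* of $\Phi$ or $\widehat\Phi$ is a subset stable under the reflections in its own elements.

**Root functions.** Let $\Psi$ be a subsystem of $\Phi$. A *root function with support $\Psi$* is a family $Z=(Z_\alpha)_{\alpha\in\Psi}$ of nonempty subsets of $\mathbb Z$ such that
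$$b-\langle\beta,\alpha^\vee\rangle a\in Z_{s_\alpha\beta}\qquad(\alpha,\beta\in\Psi,\ a\in Z_\alpha,\ b\in Z_\beta). \tag{2}$$
(In [DL] it is extended to $\Phi$ by empty sets.) By (1), the subsystems of $\widehat\Phi$ are exactly the sets $\{\alpha+a\delta:\alpha\in\Psi,\ a\in Z_\alpha\}$ given by such pairs $(\Psi,Z)$.

**Coweights.** Let $\Gamma$ be the canonical simple system of $\Psi$, so that $\Psi=W_\Gamma\Gamma$. Since $\Gamma$ may be linearly dependent, coweights are defined on a lift of $\Psi$.

Let $Q$ be the free abelian group with basis $\Gamma_0=\{\gamma_0:\gamma\in\Gamma\}$, and define $L:Q\to V$ by $L\gamma_0=\gamma$. For $\gamma\in\Gamma$, the automorphism
$$r_\gamma(v)=v-\langle Lv,\gamma^\vee\rangle\gamma_0$$
of $Q$ satisfies $Lr_\gamma=s_\gamma L$. Let $\Psi_0$ be the set of images of elements of $\Gamma_0$ under products of the $r_\gamma$. Each $\alpha\in\Psi$ has a unique lift $\alpha_0\in\Psi_0$ with $L\alpha_0=\alpha$, and $(s_\alpha\beta)_0=\beta_0-\langle\beta,\alpha^\vee\rangle\alpha_0$. These standard facts about $\Gamma$ and the lift are proved in the appendix.

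The *coweight lattice* is $\Omega(\Psi)=\operatorname{Hom}(Q,\mathbb Z)$. For $f\in\Omega(\Psi)$ we abbreviate $f(\alpha_0)$ to $f(\alpha)$. Thus
$$f(s_\alpha\beta)=f(\beta)-\langle\beta,\alpha^\vee\rangle f(\alpha)\qquad(\alpha,\beta\in\Psi). \tag{3}$$
For $Y\subseteq\Omega(\Psi)$ put $Y(\alpha)=\{f(\alpha):f\in Y\}$.

A subgroup of $\Omega(\Psi)$ is *admissible* [DL, Definition 19] if it has the form
$$\{f\in\Omega(\Psi): f(\alpha)\in n_\alpha\mathbb Z\text{ for all }\alpha\in\Psi\},$$
where the $n_\alpha\ge0$ are integers such that the family $(n_\alpha\mathbb Z)_{\alpha\in\Psi}$ satisfies (2).

**Theorem** (Dyer–Lehrer [DL, Theorem 24]). *For every subsystem $\Psi$ of $\Phi$, the evaluation map*
$$Y\longmapsto\bigl(Y(\alpha)\bigr)_{\alpha\in\Psi}$$
*is a bijection from the set of all cosets of admissible subgroups of $\Omega(\Psi)$ onto the set of root functions with support $\Psi$. Hence the pairs $(\Psi,Y)$ parametrise bijectively all root functions, and so all subsystems of $\widehat\Phi$.*

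## 2. Earlier proofs and what is new

Dyer and Lehrer first proved the theorem for finite $\Phi$ [DL0, Theorem 4]. In [DL] they simplified that proof and extended it to all $\Phi$. This is the only earlier proof of the general theorem that I know. Starting from the material of Section 1, it has five stages.

1. Identify the singleton-valued root functions with coweights (Lemma 13).
2. Characterise the subgroup-valued root functions by divisibility and Weyl invariance (Lemma 14).
3. Let the Weyl group act on $\Omega(\Psi)$, construct stable subgroups from the divisibility conditions, and match their values with subgroup-valued root functions (Lemma 15, Corollary 17, Proposition 21).
4. Show that a suitably normalised root function is subgroup-valued (Lemma 22).
5. Check separately that evaluation is well defined, surjective and injective.

Later work on affine root systems and affine reflection systems [RV, §3], [KV, §3], [H, §3] uses the same scheme. One constructs a single linear function from a fixed simple system, subtracts it, and analyses the Weyl-invariant remainder. Wegener [W, Theorem 4.4] gives a direct proof in type $\widetilde A$ for full support.

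**What is new** here is the proof. We use the set of *all* coweights lying in a root function, and we let the simple system depend on the root under consideration. This gives the inverse bijection explicitly. Stages 1–3 disappear, stage 4 becomes a rank-one observation, and the three checks of stage 5 become one. The proof needs no divisibility conditions, no Weyl invariance of the $n_\alpha$, and no Weyl group action on coweights.

Extending a coweight from a simple system, and translating by it, are ideas from [DL]. The word "section" follows Loos and Neher [LN]. Lemma 2 below is well known; compare [DL, Lemma 22] and [W, Lemma 4.2]. No result of these papers is used.

## 3. The proof

Fix $\Psi$. We may assume it is nonempty, since otherwise both sets in the theorem have one element. All root functions below have support $\Psi$. The set of *sections* of a root function $Z$ is
$$S(Z)=\{f\in\Omega(\Psi): f(\alpha)\in Z_\alpha\text{ for all }\alpha\in\Psi\}.$$

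**Lemma 1.** *For every $\alpha\in\Psi$ and $a\in Z_\alpha$ there is a section $f$ with $f(\alpha)=a$. That is, $S(Z)(\alpha)=Z_\alpha$.*

*Proof.* Choose $w\in W_\Gamma$ such that $\Delta=w\Gamma$ contains $\alpha$. The lifts of the elements of $\Delta$ form a basis of $Q$, namely the image of $\Gamma_0$ under a product of the $r_\gamma$. So we can choose $f\in\Omega(\Psi)$ with $f(\alpha)=a$ and $f(\beta)\in Z_\beta$ for all $\beta\in\Delta$. By (2) and (3), the set $\{\beta\in\Psi:f(\beta)\in Z_\beta\}$ is a subsystem. It contains $\Delta$, so it contains $W_\Delta\Delta=wW_\Gamma\Gamma=\Psi$. ∎

**Lemma 2.** *Each $Z_\alpha$ is a coset of a subgroup of $\mathbb Z$.*

*Proof.* Let $a,b\in Z_\alpha$. By (2), $c=b-2a\in Z_{-\alpha}$, and by (2) again, $2a-b=c-2c\in Z_\alpha$. So $Z_\alpha$ is symmetric about each of its points. If it is not a singleton, choose $a,a+n\in Z_\alpha$ with $n>0$ as small as possible. Repeated reflection gives $a+n\mathbb Z\subseteq Z_\alpha$, and the minimality of $n$ leaves no room for other points. ∎

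*Proof of the theorem.* Let $f\in\Omega(\Psi)$ and let $Z$ be a root function. By (3), the translate $f+Z=(f(\alpha)+Z_\alpha)_{\alpha\in\Psi}$ is again a root function, and clearly
$$S(f+Z)=f+S(Z).$$

Every root function $Z$ has a section $f$, by Lemma 1. The values of $H=-f+Z$ then contain $0$, so they are subgroups, by Lemma 2. Thus the root functions are exactly the translates $f+H$ of the subgroup-valued root functions $H$. The image of $S$ therefore consists exactly of the sets $f+S(H)$. By definition, these are the cosets of admissible subgroups.

Lemma 1 says that evaluation is a left inverse of $S$. So $S$ is a bijection onto its image, and evaluation is the inverse bijection. ∎

**Remarks.**

(a) The graph $\{\alpha+f(\alpha)\delta:\alpha\in\Psi\}$ of a coweight is a copy of $\Psi$ in $\widehat\Phi$. Lemma 1 says that a subsystem of $\widehat\Phi$ lying over $\Psi$ is the union of the graphs it contains. Its proof works unchanged with any abelian group of values in place of $\mathbb Z$.

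(b) The definition of admissibility in [DL] allows two other forms of the condition on $(n_\alpha)$. One is $n_\beta\mathbb Z-\langle\beta,\alpha^\vee\rangle n_\alpha\mathbb Z=n_{s_\alpha\beta}\mathbb Z$. The other is that $n$ is constant on $W_\Psi$-orbits and $n_\beta\mid\langle\beta,\alpha^\vee\rangle n_\alpha$. Both are equivalent to ours. Indeed, (2) says that $n_{s_\alpha\beta}$ divides $n_\beta$ and $\langle\beta,\alpha^\vee\rangle n_\alpha$, and replacing $\beta$ by $s_\alpha\beta$ then gives $n_{s_\alpha\beta}=n_\beta$. The proof above uses neither of these forms.

## Appendix. The standard facts behind the definition of $\Omega(\Psi)$

The simple system $\Gamma$ and the lift $\alpha\mapsto\alpha_0$ are needed even to state the theorem. In [DL] the first is quoted and the second is sketched (Proposition 4 and Lemma 6). We prove what Section 1 uses, so that nothing rests on [DL]. No novelty is claimed here. The only input is the following textbook fact [K, §1.3 and Proposition 3.7(b)].

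> **(K)** For a generalised Cartan matrix realised with linearly independent simple roots, every Weyl conjugate of a simple root has all its coordinates $\ge0$ or all its coordinates $\le0$.

This holds for infinite matrices too, since each such conjugate involves only a finite principal submatrix.

**Lemma A (lifting).** *Let $\Gamma\subseteq\Phi$ be positively independent, with $(\langle\beta,\gamma^\vee\rangle)_{\beta,\gamma\in\Gamma}$ a generalised Cartan matrix. Put $\Psi=W_\Gamma\Gamma$, and define $Q,L,r_\gamma,\Psi_0$ as in Section 1.*

1. *Each root of $\Psi$ lies in exactly one of the cones $\pm\mathbb R_{\ge0}\Gamma$, which gives it a sign. For $\gamma\in\Gamma$, the only roots of $\Psi$ whose sign is changed by $s_\gamma$ are $\pm\gamma$.*
2. *The map $L:\Psi_0\to\Psi$ is a bijection, and its inverse satisfies $(s_\alpha\beta)_0=\beta_0-\langle\beta,\alpha^\vee\rangle\alpha_0$.*

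*Proof.* From $Lr_\gamma=s_\gamma L$ we get $L\Psi_0=\Psi$. By (K), each $v\in\Psi_0$ has a sign, and $Lv$ lies in the cone of that sign. The two cones meet only in $0$, by positive independence.

Suppose that $v\in\Psi_0$, that $Lv$ is positive, and that $s_\gamma Lv$ is negative. Then $v\ge0$ and $r_\gamma v\le0$. These two vectors differ only in the coordinate $\gamma_0$, so $v$ is a positive multiple of $\gamma_0$. As $v$ belongs to a basis of $Q$, we get $v=\gamma_0$.

This proves part 1. It also shows that the fibre of $\Psi_0\to\Psi$ over $\gamma$ is $\{\gamma_0\}$. The maps $r_\gamma$ carry fibres bijectively to fibres, so every fibre is a singleton.

Finally, write $\alpha=w\gamma$ with $w\in W_\Gamma$ and $\gamma\in\Gamma$. Choose a product $u$ of the maps $r_{\gamma'}$ with $Lu=wL$. Then $u\gamma_0=\alpha_0$, and
$$ur_\gamma u^{-1}\beta_0=\beta_0-\langle w^{-1}\beta,\gamma^\vee\rangle\alpha_0=\beta_0-\langle\beta,\alpha^\vee\rangle\alpha_0$$
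is an element of $\Psi_0$ lying over $s_\alpha\beta$. ∎

From now on, signs of roots are those given by Lemma A applied to $\Pi$. In [DL], the canonical simple system of $\Psi$ is defined as the set $\Gamma$ of positive roots with $W_\Gamma=W_\Psi$ and $\langle\beta,\alpha^\vee\rangle\le0$ for distinct $\alpha,\beta\in\Gamma$. Such systems are due to Deodhar [De] and Dyer [Dy]. The following is a version of Dyer's construction.

**Lemma B (simple system).** *Let $\Psi$ be a subsystem of $\Phi$. Let $\Gamma$ be the set of positive $\gamma\in\Psi$ such that $s_\gamma$ preserves signs on $\Psi\setminus\{\pm\gamma\}$. Then $\Psi=W_\Gamma\Gamma$, and $\Gamma$ satisfies the hypotheses of Lemma A. In particular $W_\Gamma=W_\Psi$, and $\Gamma$ is the canonical simple system.*

*Proof.* The set $\Psi'=W_\Gamma\Gamma$ is a subsystem contained in $\Psi$. Suppose $\Psi'\ne\Psi$. Choose $\alpha=s_1\cdots s_k\pi\in\Psi\setminus\Psi'$, where $s_i=s_{\pi_i}$ and $\pi,\pi_i\in\Pi$, with $k$ minimal over all such roots and expressions. Put $w=s_1\cdots s_k$ and $\beta_i=s_1\cdots s_{i-1}\pi_i$.

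Suppose some $\beta_i$ lies in $\Psi$. Then both $\beta_i$ and
$$s_{\beta_i}\alpha=s_1\cdots s_{i-1}s_{i+1}\cdots s_k\pi$$
lie in $\Psi'$, by minimality. This gives $\alpha\in\Psi'$, which is false.

So no $\pm\beta_i$ lies in $\Psi$. By Lemma A(1), applying $s_1,s_2,\dots,s_k$ in turn to a root of $\Psi$ never changes its sign. That is, $w^{-1}$ preserves signs on $\Psi$. In particular $\alpha$ is positive. For $\beta\in\Psi\setminus\{\pm\alpha\}$, the roots
$$\beta,\qquad w^{-1}\beta,\qquad s_\pi w^{-1}\beta=w^{-1}s_\alpha\beta,\qquad s_\alpha\beta$$
all have the same sign. Hence $\alpha\in\Gamma$, a contradiction. This proves $\Psi=W_\Gamma\Gamma$.

The set $\Gamma$ is positively independent because it consists of positive roots. Let $\alpha\ne\beta$ lie in $\Gamma$, and put $c=\langle\beta,\alpha^\vee\rangle$.

If $c>0$, then $s_\alpha\beta$ is a positive root of $\Psi$ other than $\beta$. So $s_\beta s_\alpha\beta=-\beta-c\,s_\beta\alpha$ is positive. This is impossible, as $\beta$ and $s_\beta\alpha$ are positive. Thus $c\le0$.

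If $c=0$, then $s_\alpha\beta=\beta$. So $\langle\alpha,\beta^\vee\rangle=\langle s_\alpha\alpha,(s_\alpha\beta)^\vee\rangle=-\langle\alpha,\beta^\vee\rangle$, and this number is $0$ as well. Hence the pairings form a generalised Cartan matrix. ∎
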